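\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newenvironment{rk}{\par\medskip\noindent{\bf Remark:}}{\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sub}[1]{\par\medskip\stepcounter{subsection}\noindent{\bf \S\thesubsection\ #1:}}

\begin{document}
\title{{\bf Exponential sums, a partition of unity, and a short proof of the Donaldson--Ruan theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof (theorems \ref{hyp} and \ref{pen}) that a closed integral symplectic manifold carries symplectic hypersurfaces and Lefschetz pencils, in the refined two-scale form due to Ruan \cite[theorems 4.3 and 4.4]{R}. Both results come from a single construction.

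Let $(M,\omega)$ have dimension $2n$, and let $L$ be a Hermitian line bundle with a connection of curvature $-i\omega$. Donaldson \cite{D1,D2} obtained hypersurfaces and pencils from sums of peak sections of $L^k$. His argument needs a quantitative Sard theorem with logarithmic loss, proved by polynomial approximation and real algebraic geometry, and an iteration that balances this loss against Gaussian decay. Auroux \cite{A} replaced the real algebraic geometry by a volume estimate for complex hypersurfaces. The polynomial approximation and the iteration remain, and for pencils they are applied again to the derivative of a quotient of sections.

Ruan took another route. He placed the peak sections on a generic $\epsilon$-net, with $\epsilon$ small and $k\epsilon^2$ large. In $\C^n$, the peak section at $p$ divided by the one at $0$ is a multiple of $e^{k\bar p\cdot z/2}$. So at the scale $\frac1{k\epsilon}$ his sections look like exponential sums. He found that generic exponents force the singularities to be isolated, whatever the coefficients are. His conclusions include new geometric information. The hypersurface has bounded geometry at the scale $\frac1{k\epsilon}$ and lies within $O(\frac1{k\epsilon})$ of the walls $\Gamma$ of the Voronoi cells of the net. The singular points of the pencil lie equally close to an $n$-dimensional skeleton $\tilde\Gamma^{(n)}$.

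In \cite{R}, isolatedness is proved using uniformization, a theorem of Ahlfors on limit sets, and an induction over strata. The singular points are then counted by residue formulas. The count is used to sort the singular points of overlapping local models into disjoint clusters, on which the section is modified. This is done once for hypersurfaces and once more, with a tree of skeletons, for pencils.

We keep Ruan's net and his idea of exploiting isolated singularities. The steps just listed are replaced by three observations.
\begin{enumerate}
\item Seen from far away, the singular set lies in a finite union of totally real subspaces. One application of the maximum principle shows that it is discrete.
\item A discrete set misses some sphere. Hence $M$ has a partition of unity that varies only where transversality already holds with a margin. Holomorphic local models can then be perturbed independently and added up. Their singular points need not be matched or clustered.
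\item When a pencil of exponential sums is normalized by its \emph{two} largest terms, it belongs to a compact family. The uniform transversality constants then come from compactness and the easy case of Sard's theorem.
\end{enumerate}
No quantitative Sard theorem and no iteration of perturbations is used. The hypersurface is simply one member of the pencil. The critical points come out non-degenerate, where the theorem in \cite{R} gives bounded multiplicity.

The peak sections are those of \cite{D1}. The net, the skeletons, the local expansion, the role of total reality and the idea of splicing in a holomorphic model are all from \cite{R}; we prove everything that we use about them. Perturbing a jet off a set of codimension greater than $n$ is the point of view of \cite{A}. Uniform transversality is interpreted through compactness in \cite{R} and \cite{M}. Applying the maximum principle to a limit of analytic sets is a classical device, related to the local maximum sets of \cite{S}.

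\medskip
\noindent{\bf Convention of notations:} We write $m\cdot z=\sum m_jz_j$, and $B_r\subset\C^n$ for the open ball of radius $r$ about $0$. For $A\subset M$, $B_r(A)$ is the $r$-neighborhood of $A$. The positive constants $c,C,C_r$, and those implied by $O(\cdot)$, may depend on the fixed geometric data and on the genericity constant $\theta$ below. They never depend on $\epsilon$, $k$, the perturbation size $\delta$, or a point of $M$.

\section{Exponential sums}

Fix $0<\theta\le1$. Call $m_0,\dots,m_N\in\C^n$ \textsf{$\theta$-generic} if $N\le1/\theta$, all $|m_j|\le3$, and
\begin{equation}\label{gen}
\Big|\sum_j x_j\,(1,m_j)\Big|\ \ge\ \theta\max_j|x_j|
\end{equation}
for every complex vector $x$ with at most $n+1$ non-zero entries and every real vector $x$ with at most $n+2$ non-zero entries. This is a quantitative form of affine independence. The real case is used only in proposition \ref{skel}.

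\begin{lm}\label{terms}
Let $\mu(z)=\sum c_je^{m_j\cdot z}$ have $\theta$-generic exponents and coefficients not all zero. At a point where $\mu=d\mu=0$, at least $n+2$ terms have modulus at least $\theta^2/4$ times that of the largest term.
\end{lm}
\begin{pf}
The terms $x_j=c_je^{m_j\cdot z}$ satisfy $\sum x_j(1,m_j)=0$. By (\ref{gen}) there are more than $n+1$ of them, and the $n+1$ largest contribute a vector of length at least $\theta\max|x_j|$. The others must cancel it. There are at most $1/\theta$ of those, and $|(1,m_j)|\le4$.
\end{pf}

A \textsf{real form} of $\C^n$ is the image of $\R^n$ under a complex linear automorphism. We use the maximum principle in the following form \cite[chapter III]{GR}. If an analytic set $Z\subset\C^n$ of pure positive dimension meets a closed ball $B$, and $f$ is entire, then the maximum of $|f|$ on $Z\cap B$ is attained on $Z\cap\partial B$.

\begin{lm}\label{disc}
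An analytic set $Z\subset\C^n$ that stays within bounded distance of a finite union of real forms is discrete.
\end{lm}
\begin{pf}
Otherwise, replace $Z$ by an irreducible component of positive dimension. By Arzel\`a--Ascoli, the functions $\dist(\cdot,Z/R)$ converge locally uniformly along some sequence $R\to\infty$. Let $K$ be the zero set of the limit. It contains $0$ and is covered by the given real forms.

Take a minimal subfamily covering $K$. Some $x\in K$ lies on only one of its members, which we may take to be $\R^n$. Then $K\cap B\subset\R^n$ for a small closed ball $B$ about $x$. The function
\[
f(z)=e^{-(z-x)\cdot(z-x)}
\]
has $f(x)=1$ and $|f|<1$ on the compact set $K\cap\partial B$. So along our sequence $|f|$ is eventually at most some constant less than $1$ on $(Z/R)\cap\partial B$, while $Z/R$ contains points tending to $x$. This contradicts the maximum principle.
\end{pf}

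\section{Pencils of exponential sums}

A holomorphic map $F=(f_0,f_1)$ to $\C^2$ defines a pencil with members $\ell F=\ell_0f_0+\ell_1f_1$, where $\ell\in\C^2\setminus0$. Put
\[
\nu_F(z)=\min_{|\ell|=1}\big(|\ell F(z)|+|d(\ell F)(z)|\big).
\]
The zeros of $\nu_F$ are the \textsf{singular points} of $F$. They form an analytic set, namely the set where $(f_0,df_0)$ and $(f_1,df_1)$ are linearly dependent.

Let $\mathcal P$ be the family of pencils
\begin{equation}\label{fam}
f_0=e^{m_0\cdot z}+\tau\sum_{j=1}^Nu_je^{m_j\cdot z},\qquad
f_1=\sum_{j=1}^N(\zeta_j-\zeta_0)\,u_je^{m_j\cdot z},
\end{equation}
where $N\ge1$, the $m_j$ are $\theta$-generic, and
\[
|\zeta_j|=1,\quad |\zeta_i-\zeta_j|\ge\theta\ \ (i\ne j),\quad |\tau|\le1,\quad 1=u_1\ge|u_2|\ge\dots\ge|u_N|.
\]
Set $u_j=0$ for $j>N$. The parameter space is compact, since $\tau$ and $u_2,\dots,u_N$ are allowed to vanish.

\begin{prop}\label{iso}
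The singular set of every $F\in\mathcal P$ is discrete. If it contains $0$, then $|u_{n+1}|\ge\theta^3/56$.
\end{prop}
\begin{pf}
Suppose $\ell F=d(\ell F)=0$ at $z$. Put $w_0=|e^{m_0\cdot z}/\tau|\in(0,\infty]$ and $w_j=|u_je^{m_j\cdot z}|$ for $j\ge1$. Let $W_0\ge W_1\ge\cdots$ be these numbers in decreasing order, so that $0<W_1<\infty$. We claim that
\begin{equation}\label{comp}
W_{n+1}\ge\theta^3W_1/56 .
\end{equation}
With $\kappa_j=\ell_0\tau+\ell_1(\zeta_j-\zeta_0)$ for $0\le j\le N$, we have
\[
\ell F=\ell_0e^{m_0\cdot z}+\sum_{j\ge1}\kappa_ju_je^{m_j\cdot z}.
\]
A single exponential has no zeros, so we can scale $\ell$ to have $|\ell_0\tau|+|\ell_1|=1$. The $j$-th term of $\ell F$ then has modulus at most $2w_j$. Its modulus equals $|\kappa_j|w_j$ unless $j=0$ and $\tau=0$.

At most one index has $|\kappa_j|<\theta/7$, for two such indices would give $|\ell_1|<2/7$ and then $|\ell_0\tau|<5/7$. When $\tau=0$, this index is $0$. Hence the largest term of $\ell F$ has modulus at least $\theta W_1/7$, and lemma \ref{terms} gives (\ref{comp}).

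At $z=0$, (\ref{comp}) is the second assertion. For general $z$, let $A$ be the set of $n+1$ indices that give $W_1,\dots,W_{n+1}$. By (\ref{comp}), $\re\,(m_i-m_j)\cdot z$ is bounded for $i,j\in A$, by a constant depending only on $F$. By (\ref{gen}), the equations $\re\,(m_i-m_j)\cdot z=0$ for $i,j\in A$ define a real form. There are finitely many sets $A$, so lemma \ref{disc} applies.
\end{pf}

\begin{prop}\label{shell}
There is $\eta\in(0,1)$, depending only on $n$ and $\theta$, such that for every $F\in\mathcal P$:

(1) $\nu_F\ge\eta$ on some shell $\{R\le|z|\le R+\eta\}$ with $1\le R\le2$;

(2) $\nu_F(0)\ge\eta$ if $|u_{n+1}|\le\theta^3/60$.
\end{prop}
\begin{pf}
A discrete analytic set misses some sphere $|z|=R$ with $1\le R\le2$. So (1) holds for each $F$ with some $\eta$, and after decreasing $\eta$ it holds for all nearby parameters. Compactness gives a common $\eta$. In (2), $\nu_F(0)$ is a positive continuous function on a compact set of parameters.
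\end{pf}

The local perturbations are supplied by the next lemma. We will need no information on how $\gamma$ depends on $\delta$.

\begin{lm}\label{sard}
Given $A,\delta>0$, there is $\gamma>0$ with the following property. For every holomorphic $F:B_4\to\C^2$ with $|F|\le A$, there is a polynomial map $P$ of degree at most $2$, with coefficients of modulus at most $\delta$, such that $G=F+P=(g_0,g_1)$ satisfies on $\bar B_3$:

(1) $|g_0|+|dg_0|\ge\gamma$;

(2) $G$ has at most $1/\gamma$ singular points, and at each of them $G\ne0$ and $[g_0:g_1]$ has a non-degenerate critical point.
\end{lm}
\begin{pf}
In the vector space $\mathcal J$ of holomorphic $2$-jets at a point, let $\Sigma$ be the set of jets that satisfy, for some $[\ell]\in\mathbb{CP}^1$, one of the conditions
\[
g_0=dg_0=0;\qquad G=0,\ d(\ell G)=0;\qquad \ell G=d(\ell G)=\det\operatorname{Hess}(\ell G)=0.
\]
For fixed $\ell$ these have codimensions $n+1$, $n+2$ and $n+2$, and the first does not involve $\ell$. So $\Sigma$ is a closed algebraic set of codimension at least $n+1$.

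The polynomial $P$ is determined, holomorphically, by a point $z$ and the $2$-jet of $F+P$ at $z$. Thus the $P$ for which some jet of $F+P$ lies in $\Sigma$ form a holomorphic image of $B_4\times\Sigma$. This image has measure zero, since $n+\dim\Sigma<\dim\mathcal J$. Choose a small $P$ outside it. Then (1) and (2) hold for some $\gamma$, because non-degenerate critical points are isolated.

The same $P$ works, with $\gamma/2$, for all maps near $F$. Indeed, their perturbed jets over $\bar B_3$ still avoid $\Sigma$, their singular points stay near the old ones, and a non-degenerate critical point does not split. By Montel's theorem, finitely many such neighborhoods cover all $F$.
\end{pf}

\section{The two theorems}

\sub{Peak sections and skeletons}
Fix a compatible almost complex structure $J$ on the closed manifold $M$, with metric $g$. Put
\[
\lambda=k\epsilon^2,\qquad c_{\epsilon,k}=\max(\epsilon,e^{-\lambda}),\qquad \tilde g=(k\epsilon)^2g .
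\]
Throughout, $c_{\epsilon,k}$ is assumed small. In particular $\lambda\ge1$ and $\frac1{k\epsilon}\le\epsilon$, so this is the range of parameters in \cite{R}. Distances refer to $g$ unless $\tilde g$ is named.

For $p\in M$ choose a Darboux chart $z_p:B_{R_0}(p)\to\C^n$ centered at $p$, with $\omega=\frac i2\sum dz_{p,j}\wedge d\bar z_{p,j}$ and $dz_p$ unitary at $p$. We require bounds, uniform in $p$, on the derivatives of the charts and their inverses. Such charts are obtained from a finite Darboux atlas by affine symplectic maps. Take $R_0$ so small that $|z_p|^2\ge\frac45\dist(p,\cdot)^2$.

Over this chart, $L^k$ has a unitary trivialization with connection form $\frac k4(z_p\cdot d\bar z_p-\bar z_p\cdot dz_p)$. The \textsf{peak section} is $\sigma_p=\rho_pe^{-k|z_p|^2/4}$. Here $0\le\rho_p\le1$ is a cutoff with uniformly bounded derivatives, supported in $B_{R_0}(p)$ and equal to $1$ on $B_{R_0/2}(p)$. On the smaller ball,
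\begin{equation}\label{nabla}
\nabla\sigma_p=-\tfrac k2\,(\bar z_p\cdot dz_p)\,\sigma_p .
\end{equation}
Near $x\in M$ we use the coordinate $z=k\epsilon z_x$ on $D_x=\{|z|<4\}$. All $C^r$ norms on $D_x$ refer to $z$.

\begin{lm}\label{peak}
If $\dist(x,p)=d\epsilon\le R_0/4$, then on $D_x$
\[
\sigma_p/\sigma_x=c_p\,e^{m\cdot z+w},\qquad |c_p|=|\sigma_p(x)|,\qquad m=\overline{z_x(p)}/(2\epsilon),
\]
where $c_p$ is constant, $w(0)=0$ and $|w|_{C^r}\le C_r\epsilon(1+d)^2$.
\end{lm}
\begin{pf}
Put $\xi=z_x$ and $q=z_x(p)$. By Taylor's formula, $z_p=U(\xi-q)+Q(\xi)$ with $U$ unitary. On $D_x$, $Q$ is $O(\epsilon^2(1+d)^2)$, its first $\xi$-derivatives are $O(\epsilon(1+d))$, and its higher ones are bounded. Hence $\bar z_p\cdot dz_p=(\bar\xi-\bar q)\cdot d\xi+\beta$, where the coefficients of $\beta$ obey the same bounds as $Q$. By (\ref{nabla}),
\[
d\log(\sigma_p/\sigma_x)=m\cdot dz-\tfrac k2\beta .
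\]
In the coordinate $z$, the $r$-th derivatives of the coefficients of $k\beta$ are those of $\beta$ in the coordinate $\xi$, multiplied by $\epsilon^{-1}(k\epsilon)^{-r}\le\epsilon^{r-1}$. Integrating from $z=0$ gives the lemma.
\end{pf}

For points $\{p_i\}_{i\in I}$ and $x\in M$, write
\[
d_i=\dist(x,p_i)/\epsilon,\qquad m_i=\overline{z_x(p_i)}/(2\epsilon),\qquad I_x=\{i\in I:d_i\le4\}.
\]
A \textsf{generic $\epsilon$-net} is an $\epsilon/2$-separated set $\{p_i\}$ whose closed $\epsilon$-balls cover $M$, together with unit complex numbers $\zeta_i$, subject to the following condition. For every $x$, the $m_i$ with $i\in I_x$ are $\theta$-generic, and the $\zeta_i$ with $i\in I_x$ are $\theta$-separated.

\begin{prop}
There is $\theta>0$ for which generic $\epsilon$-nets exist for all small $\epsilon$.
\end{prop}
\begin{pf}
Choose the points one at a time. Suppose $q$ is farther than $\epsilon$ from all the points chosen so far. Boundedly many of them lie within $9\epsilon$ of $q$. In the coordinate $z_q/\epsilon$, consider the complex affine spans of at most $n$ of these, and the real affine spans of at most $n+1$. These are boundedly many proper subspaces. By comparing volumes, some point of $B_{\epsilon/2}(q)$ has coordinate distance at least a fixed $\theta_1>0$ from all of them. Take it as the next point, and choose its $\zeta$ at a definite distance from those of its neighbors just considered. The points are $\epsilon/2$-separated, so the process stops, and then the balls cover $M$.

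To check (\ref{gen}), take $l$ points with indices in $I_x$, in the order of their choice, with coordinates $y_1,\dots,y_l$ under $z_x/\epsilon$. Let
\[
V_l=|(y_2-y_1)\wedge\dots\wedge(y_l-y_1)|,\qquad V_1=1,
\]
the product being over $\C$ with $l\le n+1$, or over $\R$ with $l\le n+2$. Adding a point multiplies this volume by its distance from the previous affine span. On the region concerned, the coordinates $z_x/\epsilon$ and $z_q/\epsilon$ differ by a unitary affine map and an error $O(\epsilon)$. So $V_l\ge\theta_1V_{l-1}-O(\epsilon)$, and $V_l$ has a fixed positive lower bound. Since the $y_j$ are bounded, (\ref{gen}) follows for a fixed $\theta$.
\end{pf}

Fix any generic $\epsilon$-net. Let $\sigma_i$ be $\sigma_{p_i}$ times any constant of modulus one, and put
\[
S=(s_0,s_\infty)=\sum_{i\in I}(1,\zeta_i)\,\sigma_i,\qquad s_t=s_0+ts_\infty\quad(t\in\C).
\]
Let $X_t=s_t^{-1}(0)$ for $t\in\mathbb{CP}^1$, and let $Y=S^{-1}(0)$ be the base locus. A point of $X_t$ (resp.\ $Y$) is \textsf{singular} if $\nabla s_t$ (resp.\ $\nabla S$) is not surjective there.

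Put $h_i=\log|\sigma_i|$, and let $b_0(x)\ge b_1(x)\ge\cdots$ be the numbers $h_i(x)$ in decreasing order. Ruan's \textsf{skeletons} are
\[
\Gamma=\{b_0=b_1\},\qquad \Gamma^{(n-1)}=\{b_0=b_{n+1}\},\qquad \tilde\Gamma^{(n)}=\{b_1=b_{n+1}\}.
\]

The ends of a geodesic of length $3\epsilon$ centered at $x$ have different nearest net points. So two indices have $d_i\le5/2$, and $b_1(x)\ge-2\lambda$. Consequently
\begin{equation}\label{decay}
h_i(x)-b_1(x)\le-\lambda\,(d_i^2/5-2)\qquad(i\in I).
\end{equation}
In particular, the two largest $h_i(x)$ have $d_i^2\le10$. Lemma \ref{peak} gives
\begin{equation}\label{dh}
dh_i(x)=\re(m_i\cdot dz)+O(\epsilon)\qquad(i\in I_x).
\end{equation}
It follows that $b_0$ and $b_1$ are uniformly Lipschitz for $\tilde g$.

\begin{prop}\label{skel}
Fix $K>0$, $a\in\{0,1\}$ and $a<l\le n+1$. For $c_{\epsilon,k}$ small, a point $x$ with $\Delta:=b_a(x)-b_l(x)\le K$ lies within $\tilde g$-distance $C\Delta$ of $\{b_a=b_l\}$.
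\end{prop}
\begin{pf}
Suppose $b_a=\dots=b_j>b_{j+1}$ at $x$, with $a\le j<l$. Number the net so that $h_i(x)=b_i(x)$. By (\ref{decay}), $d_0,\dots,d_l\le7/2$ when $\lambda$ is large. Hence $0,\dots,l\in I_y$ for all $y$ within $\tilde g$-distance $CK$ of $x$.

By (\ref{dh}) and the real case of (\ref{gen}), the forms $d(h_i-h_0)$, $1\le i\le l$, are uniformly independent there. So there is a smooth $\tilde g$-bounded vector field along which $h_i-h_0$ is constant for $i\le j$ and grows at unit rate for $j<i\le l$. Follow it until some $h_i$ with $i>j$ first reaches $h_j$. This takes time at most $\Delta$. At the new point $b_a=\dots=b_{j+1}$, and still $b_a-b_l\le\Delta$. At most $n+1$ such steps are needed.
\end{pf}

\begin{rk}
For $a=1$ these steps preserve $b_0-b_1$. Since $\Gamma$ is nowhere dense by (\ref{dh}), it follows that $\tilde\Gamma^{(n)}$ is the closure of its part off $\Gamma$. That is how it is introduced in \cite[\S4.2]{R}.
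\end{rk}

\sub{Local models and their sum}
Given $x\in M$, number $I_x=\{0,\dots,N\}$ so that $h_0(x)\ge\dots\ge h_N(x)$. Put $c_i=(\sigma_i/\sigma_x)(x)$, so that $|c_0|=e^{b_0(x)}$ and $|c_1|=e^{b_1(x)}$. Trivialize $L^k\oplus L^k$ over $D_x$ by the frame
\[
E_x=\sigma_x\begin{pmatrix}c_0&0\\ \zeta_0c_0&c_1\end{pmatrix}.
\]
In this frame $S$ becomes
\[
\Phi_x=E_x^{-1}S=\sum_{i\in I}\Big(\frac1{c_0},\frac{\zeta_i-\zeta_0}{c_1}\Big)\frac{\sigma_i}{\sigma_x}.
\]
The largest peak section cancels exactly in the second component, which is why we can divide by $c_1$. With $v_i=(c_i/c_0,\,(\zeta_i-\zeta_0)c_i/c_1)$, define the holomorphic maps
\[
F_x=\sum_{d_i\epsilon\le R_0/4}v_ie^{m_i\cdot z},\qquad F_x^\circ=\sum_{i\in I_x}v_ie^{m_i\cdot z}.
\]
Then $F_x^\circ\in\mathcal P$, with $\tau=c_1/c_0$ and $u_j=c_j/c_1$ in (\ref{fam}).

\begin{prop}\label{model}
On $D_x$,
\[
|F_x|_{C^r}\le C_r,\qquad |F_x-F_x^\circ|_{C^r}\le C_re^{-\lambda},\qquad |\Phi_x-F_x|_{C^r}\le C_r\epsilon .
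\]
On $D_x\cap D_y$, $|E_x^{-1}E_y|_{C^r}\le C_r$.
\end{prop}
\begin{pf}
All $|v_i|\le3$, and (\ref{decay}) gives $|v_i|\le3e^{-\lambda d_i^2/16}$ when $d_i>4$. At most $C(1+T)^{2n}$ indices have $d_i\le T$. So for any fixed $A$, the sum $\sum|v_i|e^{Ad_i}$ is bounded, and its part with $d_i>4$ is $O(e^{-\lambda})$. This proves the first two estimates.

Since $\epsilon d_i$ is bounded, lemma \ref{peak} shows that corresponding terms of $\Phi_x$ and $F_x$ differ by at most $C_r\epsilon|v_i|e^{C_rd_i}$ in $C^r$. These errors add up to $O(\epsilon)$. The remaining $O(k^n)$ terms of $\Phi_x$ have $\dist(x,p_i)>R_0/4$, and each is $O(e^{2\lambda-ck})$ in $C^r$. For small $\epsilon$ their sum is $O(k^{-1/2})=O(\epsilon)$.

Finally, if primes denote the data at $y$, then
\[
E_x^{-1}E_y=\frac{\sigma_y}{\sigma_x}\begin{pmatrix}c_0'/c_0&0\\ (\zeta_0'-\zeta_0)c_0'/c_1&c_1'/c_1\end{pmatrix}.
\]
The scalar factor is bounded in $C^r$ by lemma \ref{peak}. The diagonal entries are bounded because $b_0$ and $b_1$ are Lipschitz. The remaining entry vanishes if the same index comes first at $x$ and at $y$. Otherwise the index $i$ that comes first at $y$ gives $|c_0'|=|\sigma_i(y)|\le C|\sigma_i(x)|\le C|c_1|$.
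\end{pf}

We now construct the pencil. Let $x_1,x_2,\dots$ be a maximal $\frac12$-separated set for $\tilde g$. The balls $\{|z|<1\}\subset D_{x_\alpha}$ cover $M$, and each $D_x$ meets boundedly many $D_{x_\alpha}$.

In $D_{x_\alpha}$ take the shell that proposition \ref{shell} provides for $F^\circ_{x_\alpha}$. Let $\varphi_\alpha$ be a radial cutoff of fixed profile that falls from $1$ to $0$ across this shell. Then
\[
\chi_\alpha=\varphi_\alpha\prod_{\alpha'<\alpha}(1-\varphi_{\alpha'})
\]
is a partition of unity with $|\chi_\alpha|_{C^r}\le C_r$. Given $\delta>0$, apply lemma \ref{sard} to each $F_{x_\alpha}$ to get $G_\alpha=F_{x_\alpha}+P_\alpha$. Define
\begin{equation}\label{hat}
\hat S=(\hat s_0,\hat s_\infty)=\sum_\alpha\chi_\alpha\,E_{x_\alpha}G_\alpha .
\end{equation}
Let $\hat s_t$, $\hat X_t$, $\hat Y$ and $\hat\Phi_x$ be obtained from $\hat S$ as before. Since
\[
\hat S-S=\sum_\alpha\chi_\alpha E_{x_\alpha}(G_\alpha-\Phi_{x_\alpha}),
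\]
proposition \ref{model} gives, for every $x\in M$,
\begin{equation}\label{close}
|\hat\Phi_x-F_x|_{C^r}\le C_r(\epsilon+\delta).
\end{equation}

\begin{prop}\label{alt}
There is $\delta_0>0$ such that the following hold when $c_{\epsilon,k}\le\delta_0$ and $0<\delta\le\delta_0$.

(1) Let $\Psi$ be $\Phi_x$ or $\hat\Phi_x$. At a point of $D_x$ where $\nu_{F_x^\circ}\ge\eta$, we have, in the coordinate $z$,
\begin{equation}\label{marg}
|\ell\Psi|+|\partial(\ell\Psi)|\ge\eta/2\quad(|\ell|=1),\qquad |\bar\partial\Psi|\le C(\epsilon+\delta)\le\eta/4 .
\end{equation}
If $\ell\Psi$ (resp.\ $\Psi$) vanishes at this point, then its differential has a right inverse of norm at most $4/\eta$, and has symplectic kernel.

(2) Every $y\in M$ lies in some $\{|z|\le3\}\subset D_{x_\alpha}$ in such a way that either $\nu_{F^\circ_{x_\alpha}}\ge\eta$ at $y$, or $\hat\Phi_{x_\alpha}=G_\alpha$ near $y$.
\end{prop}
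\begin{pf}
(1) The inequalities follow from proposition \ref{model} and (\ref{close}). At a zero they say that $\partial(\ell\Psi)$ (resp.\ $\partial\Psi$) has a right inverse of norm at most $2/\eta$, and that the full differential is an $O(\epsilon+\delta)$-perturbation of it. Its kernel is therefore within $O(\epsilon+\delta)$ of a complex subspace, and so is symplectic.

(2) If $y$ lies in one of the closed shells, the first alternative holds. If not, every $\varphi_\alpha$ is identically $0$ or identically $1$ near $y$. Then one $\chi_\alpha$ is identically $1$ near $y$, and (\ref{hat}) has a single term.
\end{pf}

We call the two alternatives in (2) the \textsf{shell case} and the \textsf{holomorphic case}.

\sub{The hypersurface and the Lefschetz pencil}
A submanifold has \textsf{bounded geometry at the $\frac1{k\epsilon}$-scale} if, in a $\tilde g$-ball of fixed radius about each of its points, it is a graph with bounded $C^r$ norm for every $r$. The radius and the bounds must not depend on $\epsilon$ and $k$.

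In both theorems, $\delta_0$ is a sufficiently small constant, $c_{\epsilon,k}\le\delta_0$ and $0<\delta\le\delta_0$. Only the bounds on the geometry and on the number of singular points depend on $\delta$. Ruan's statements are the case $\delta=\delta_0$.

\begin{theorem}\label{hyp}
The section $\hat s_0$ of $L^k$ is transverse to zero, and $\hat X_0$ is a smooth symplectic hypersurface with bounded geometry at the $\frac1{k\epsilon}$-scale. Both $\hat X_0$ and $X_0$ lie in $B_{\frac C{k\epsilon}}(\Gamma)$.
\end{theorem}
\begin{pf}
Let $y\in\hat X_0$, and take $\alpha$ from proposition \ref{alt}(2). In $D_{x_\alpha}$, $\hat X_0$ is the zero set of the first component of $\hat\Phi_{x_\alpha}$, which is bounded in every $C^r$. Its differential at $y$ has symplectic kernel and a uniformly bounded right inverse. This follows from proposition \ref{alt}(1) in the shell case, and from lemma \ref{sard}(1) in the holomorphic case. The implicit function theorem gives the first assertion.

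If $x$ lies in $\hat X_0$ or $X_0$, the first component $1+\tau\sum u_j$ of $F_x^\circ(0)$ has modulus at most $C(c_{\epsilon,k}+\delta)\le\frac12$. Hence $|\tau|\ge\theta/2$, that is,
\begin{equation}\label{wall}
b_0(x)-b_1(x)\le\log(2/\theta).
\end{equation}
Now apply proposition \ref{skel}.
\end{pf}

\begin{theorem}\label{pen}
$\{\hat X_t\}$ is a Lefschetz pencil of symplectic hypersurfaces. More precisely:

(1) $\hat S$ is transverse to zero, and the base locus $\hat Y$ is a smooth symplectic submanifold.

(2) The singular points of the $\hat X_t$ avoid $\hat Y$. Their total number in a ball of radius $\frac1{k\epsilon}$ is bounded independently of $\epsilon$, $k$ and the ball. Near each of them, $[\hat s_0:\hat s_\infty]$ is holomorphic in a Darboux chart and has a non-degenerate critical point.

(3) Each $\hat X_t$ is symplectic away from its singular points, and along $\hat X_t$
\[
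|\bar\partial_J\hat s_t|\le C(\epsilon+\delta)\,|\partial_J\hat s_t| .
\]

(4) The singular points of all $\hat X_t$ and all $X_t$ lie in $B_{\frac C{k\epsilon}}(\tilde\Gamma^{(n)})$. The singular points of $Y$ lie in $B_{\frac C{k\epsilon}}(\Gamma^{(n-1)})$.
\end{theorem}
\begin{pf}
On $D_x$, $\hat s_t$ is a non-zero constant multiple of $(\ell\hat\Phi_x)\sigma_x$ for some unit $\ell$. In the shell case, proposition \ref{alt}(1) shows that $\hat Y$ and the $\hat X_t$ are non-singular and symplectic at the point considered. In the holomorphic case they are locally complex analytic in a Darboux chart, and lemma \ref{sard}(2) describes the singular points. In particular $dG_\alpha$ is onto at the zeros of $G_\alpha$, since those are not singular points. A ball of radius $\frac1{k\epsilon}$ meets boundedly many $D_{x_\alpha}$, and so contains at most $C/\gamma$ singular points.

For the complex structure of the chart, the inequality in (3) follows from (\ref{marg}) in the shell case and is trivial in the holomorphic case. That structure differs from $J$ by $O(\frac1{k\epsilon})=O(\epsilon)$. This proves (1)--(3).

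If $x$ is one of the singular points in (4), then $\nu_{F_x^\circ}(0)<\eta$ by proposition \ref{alt}(1). By proposition \ref{shell}(2),
\[
e^{b_{n+1}(x)-b_1(x)}\ge|u_{n+1}|>\theta^3/60 .
\]
So $b_1(x)-b_{n+1}(x)$ is bounded. If moreover $x\in Y\subset X_0$, then $b_0(x)-b_{n+1}(x)$ is bounded too, by (\ref{wall}). Proposition \ref{skel} now gives (4).
\end{pf}

\begin{rk}
Theorem 4.4 of \cite{R} also mentions an intermediate pencil $\{\tilde X_t\}$, whose base locus may be singular. Every property asserted for it holds for the pencil $\{\hat X_t\}$ above, so no intermediate pencil is needed here.
\end{rk}

\begin{rk}
Fix $\lambda$ large and take $\epsilon=\delta=\sqrt{\lambda/k}$. For all large $k$ we get $|\bar\partial_J\hat s_0|<Ck^{-1/2}|\partial_J\hat s_0|$ along $\hat X_0$, which is the inequality of \cite[theorem 5]{D1}. Donaldson's method gives this rate and uniform transversality for one and the same section. That combination is not part of Ruan's theorems, and we do not claim it, since $\gamma$ depends on $\delta$.
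\end{rk}

\begin{rk}
The definition of a pencil in \cite{D2} includes two normalizations that \cite{R} does not impose. Both can be arranged afterwards, for fixed $\epsilon$ and $k$.

The first is that the critical values be distinct. Near each critical point, add to the local holomorphic function a sufficiently small multiple of a cutoff that equals $1$ near that point.

The second is that the complex structure $j$ induced by $\nabla\hat S$ on the symplectic normal bundle of $\hat Y$ be compatible with $\omega$. By proposition \ref{alt}, $j$ is within $O(\epsilon+\delta)$ of the compatible structure $j'$ determined by $\omega$ and $g$ on that bundle. The automorphism $A=\frac12(1-jj')=1+O(\epsilon+\delta)$ satisfies $jA=Aj'$. Pull the pencil back by the diffeomorphism $v\mapsto v+\chi(|v|/r)(A-1)v$ of a tubular neighborhood, where $\chi$ is a cutoff equal to $1$ near $0$. For small $r$ this map is within $O(\epsilon+\delta)$ of the identity in $C^1$. So the fibres stay symplectic, and $j$ is replaced by $j'$.
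\end{rk}

\begin{thebibliography}{GR}
\bibitem[A]{A} D. Auroux, \emph{A remark about Donaldson's construction of symplectic submanifolds}, J. Symplectic Geom. {\bf 1} (2002), 647--658.
\bibitem[D1]{D1} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. {\bf 44} (1996), 666--705.
\bibitem[D2]{D2} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. {\bf 53} (1999), 205--236.
\bibitem[GR]{GR} R. C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.
\bibitem[M]{M} J.-P. Mohsen, \emph{Limit holomorphic sections and Donaldson's construction of symplectic submanifolds}, S\'emin. Th\'eor. Spectr. G\'eom. {\bf 35} (2017--2019), 121--127.
\bibitem[R]{R} W.-D. Ruan, \emph{Exponential sums, peak sections, and an alternative version of Donaldson's theorems}, arXiv:math/0602118 (2006).
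\bibitem[S]{S} Z. S{\l}odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. {\bf 115} (1986), 105--130.
\end{thebibliography}

\end{document}
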